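\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\tw}{tw}
\newcommand{\E}{\mathbb{E}}

\title{Local treewidth of random graphs without expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mehta and Reichman proved that for $k\le n^{1-\epsilon}$, the largest treewidth of a $k$-vertex subgraph of the supercritical random graph $G(n,d/n)$ lies between $\Omega(k/\log n)$ and $3+O(k\log d/\log n)$ with high probability. We give a short proof of both bounds from first principles. The upper bound takes one count of edges. For the lower bound we grow shallow trees and join them by a few random edges, so that no result on giant components, expanders, minor embeddings or random regular graphs is needed. The argument gives the matching lower bound $\Omega(k\log d/\log n)$, which Mehta and Reichman conjectured.
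\end{abstract}

\section{Introduction}

A graph has small treewidth if it can be assembled from small pieces glued along a tree. The formal definitions are as follows.

\begin{definition}[Tree Decomposition]
A tree decomposition of a graph $G$ consists of a tree $T$ and a bag $X_x\subseteq V(G)$ for each node $x$ of $T$, subject to two conditions:
\begin{enumerate}[noitemsep]
\item For each vertex of $G$, the nodes whose bags contain it form a nonempty subtree of $T$.
\item Each edge of $G$ has both of its ends in a common bag.
\end{enumerate}
\end{definition}

\begin{definition}[Treewidth]
The treewidth $\tw(G)$ is the least $w$ for which $G$ has a tree decomposition with at most $w+1$ vertices in every bag.
\end{definition}

For constant $d>1$, the random graph $G(n,d/n)$ has treewidth linear in $n$ with high probability\footnote{That is, with probability $1-o(1)$ as $n\to\infty$.} (w.h.p.)~\cite{LLO}. Its small subgraphs are much closer to trees. Mehta and Reichman~\cite{MR} measured this with the following parameter, which they used to design algorithms for containing contagion.

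\begin{definition}[Local Treewidth]
For $1\le k\le |V(G)|$, let $t_k(G)$ be the maximum of $\tw(H)$ over subgraphs $H\subseteq G$ with $k$ vertices, or equivalently with at most $k$ vertices.
\end{definition}

The main result of~\cite{MR} determines $t_k(G(n,d/n))$ up to a factor of order $\log d$ when $k\le n^{1-\epsilon}$. Nearly all of the difficulty is in the lower bound, which is deduced there from three substantial theorems:
\begin{enumerate}[noitemsep]
\item A supercritical random graph contains an expander of linear size.
\item An expander contains every sufficiently small graph as a minor, with branch sets of logarithmic size.
\item Random cubic graphs have linear treewidth.
\end{enumerate}
We replace all three by a direct argument of under two pages, which also removes the factor $\log d$ between the bounds. The upper bound was already elementary, and our simplification of it is more modest. The results of~\cite{MR} on other random models and on algorithms are not treated here.

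\section{Our results}

\subsection{Local treewidth bounds}

Throughout, $\epsilon\in(0,1)$ and $\delta>0$ are constants, while $d$ and $k$ may depend on $n$.

\begin{theorem}\label{thm:upper}
Let $G=G(n,d/n)$ with $1\le d\le n$. With probability at least $1-n^{-\epsilon/4}$, every $k\le n^{1-\epsilon}$ satisfies
\[
t_k(G)\le 2+\frac{4}{\epsilon}\cdot\frac{k\log (4d)}{\log n}.
\]
\end{theorem}

For $d\ge 1+\delta$ we have $\log(4d)=O(\log d)$, so this gives the bound $3+O(k\log d/\log n)$ of~\cite[Theorem 1]{MR}, for all $k$ at once.\footnote{The implied constant in~\cite{MR} depends on $\delta$ in the same way, through a factor $(ed)^k$ in the union bound.}

\begin{theorem}\label{thm:lower}
Let $G=G(n,d/n)$ with $1+\delta\le d\le n$, and let $2\le k=o(n)$. Then w.h.p.
\[
t_k(G)\ge \frac{k\log d}{1600\log n}.
\]
\end{theorem}

This contains~\cite[Theorem 2]{MR}, which gives $\Omega(k/\log n)$ for $k=O(n/\log n)$. The value $k=1$ must be excluded because $t_1(G)=0$. Together, the two theorems show that for $d\ge1+\delta$ and $2\le k\le n^{1-\epsilon}$, w.h.p.
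\[
t_k(G)=\Theta\left(1+\frac{k\log d}{\log n}\right).
\]

\subsection{Our techniques}

Like~\cite{DKLR,MR}, we bound the treewidth of a connected graph by the number of edges outside a spanning tree. Mehta and Reichman enumerate spanning trees with Cayley's formula, having found that a plain count of edges loses a term $\log k$. That loss comes only from dropping the factorials in two binomial coefficients. Once these are kept, the plain count suffices and the union bound is a geometric series.

For the lower bound, the saving comes from not prescribing the minor. Any sparse minor of large treewidth will do, so we let random edges choose it. To obtain treewidth $t$, we grow $4t$ disjoint trees of equal size and depth $O(\log n/\log d)$, and sprinkle $O(t)$ random edges between them. Contracting the trees gives a random graph on $4t$ vertices, dense enough that a crude union bound shows its treewidth to be at least $t$. The trees are large, but this minor uses only the paths from the sprinkled edges to the roots. These contain $O(t\log n/\log d)$ vertices.

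\subsection{Related work}

The expander and embedding theorems used in~\cite{MR} are due to Krivelevich~\cite{K18} and to Krivelevich and Nenadov~\cite[Section 8]{K19}. The latter authors have since proved an embedding theorem for small-set expanders~\cite{KN}, whose proof gives branch sets of size $O(\log n/\log D)$ for expansion factor $D$. For large $d$ it can be substituted into the argument of~\cite{MR} to gain the factor $\log d$. We therefore regard the proof of Theorem~\ref{thm:lower}, more than its order of magnitude, as our contribution. The embedding theorems yield every small minor, whereas we obtain just one.

Our individual tools are known. The count in Theorem~\ref{thm:upper} is the usual local sparsity estimate, as in~\cite[Proposition 1]{K18}, with the density allowed to approach $1$. Lemma~\ref{lem:joined} is the balanced separator argument of Robertson and Seymour~\cite{RS}, which Kloks~\cite{Kloks} combined with a union bound in random graphs. Lemma~\ref{lem:trees} uses the classical comparison of breadth-first search with a branching process; see Karp~\cite{Karp}.

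Two papers are closest to our lower bound in method. Do, Erde and Kang~\cite{DEK}, following Luczak and McDiarmid~\cite{LM}, sprinkle edges onto a large tree to prove without expanders that $G(n,d/n)$ has linear treewidth. Erde, Kang and Krivelevich~\cite{EKK}, following Frieze and Krivelevich~\cite{FK}, find complete minors by cutting a tree into pieces of similar size, sprinkling, and contracting the pieces. We add to this scheme a bound on the depth of the pieces and on the number of sprinkled edges, which lets us prune to a small subgraph.

\subsection{Future directions}

We have not optimized the constants. For fixed $d>1$ and $k=n^{1-\epsilon}$, it would be interesting to know whether $t_k(G)\log n/k$ converges in probability, and to what limit.

\subsection{Organization}

Theorem~\ref{thm:upper} is proved in Subsection~\ref{sec:upper} and Theorem~\ref{thm:lower} in Subsection~\ref{sec:lower}. Neither proof uses the other.

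\subsection{Preliminaries}

Logarithms are to base $2$, and $n$ is large. The depth of a rooted tree is the greatest distance from its root to a vertex. We use two textbook facts~\cite[Chapter 12]{Diestel}: the treewidth of a graph is the maximum over its components, and contracting edges cannot increase it. Besides the inequalities of Markov and Chebyshev, we need $\binom{a}{c}\le(ea/c)^c$ and the Paley--Zygmund inequality
\[
\Pr\left[Z\ge \tfrac12\E Z\right]\ge\frac{(\E Z)^2}{4\,\E Z^2},
\]
valid for $Z\ge0$ with $0<\E Z^2<\infty$. Everything else is proved below.

\section{Local treewidth of random graphs}

\subsection{Upper bound}\label{sec:upper}

We show that small sets span hardly more edges than vertices.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put
\[
p=\frac dn,\qquad x=n^{-\epsilon/4},\qquad \theta=\frac{4\log(4d)}{\epsilon\log n},
\]
so that $x^\theta=1/(4d)$. The claim is $t_k(G)\le 2+\theta k$. This is trivial if $\theta\ge1$, so assume $\theta<1$, and hence $4d\le 1/x$.

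Fix $1\le s\le n^{1-\epsilon}$ and let $r=\lfloor\theta s\rfloor+1$. Then $esp/2\le 4dx^4\le x^3$ and $3r\ge1+2\theta s$. The probability that some $s$ vertices span at least $s+r$ edges is at most
\begin{align*}
\binom ns\binom{\binom s2}{s+r}p^{s+r}
&\le\left(\frac{en}{s}\right)^s\left(\frac{esp}{2}\right)^{s+r}
=\left(\frac{e^2d}{2}\right)^s\left(\frac{esp}{2}\right)^{r}\\
&\le(4d)^s x^{1+2\theta s}=x\,(4d)^{-s}.
\end{align*}
These bounds sum to less than $x$. So with probability at least $1-x$, every set of $s\le n^{1-\epsilon}$ vertices spans at most $s+\theta s$ edges.

On this event, a connected subgraph with at most $k\le n^{1-\epsilon}$ vertices is a tree together with at most $1+\theta k$ extra edges. Take a decomposition of the tree with bags of size at most $2$, and add one end of each extra edge to every bag. This shows that the subgraph has treewidth at most $2+\theta k$. A disconnected subgraph satisfies the same bound because its components do.
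\end{proof}

\subsection{Lower bound}\label{sec:lower}

We need a way to certify large treewidth and a supply of shallow trees.

\begin{lemma}\label{lem:joined}
Let $F$ be a graph on $4t$ vertices in which any two disjoint sets of $t$ vertices are joined by an edge. Then $\tw(F)\ge t$.
\end{lemma}

\begin{proof}
Suppose $F$ has a tree decomposition with bags of size at most $t$. We claim that for some bag $S$, all components of $F-S$ have at most $2t$ vertices. Otherwise, for each node $x$ some component of $F-X_x$ has more than $2t$ vertices. It appears only in the bags of one branch of $T-x$; let $x$ point to its neighbor in that branch. As $T$ has fewer edges than nodes, two nodes point to each other. Their components are disjoint, which is impossible in a graph on $4t$ vertices.

Let $A$ be a component of $F-S$ with at least $t$ vertices if there is one. If not, form $A$ by collecting components until their total size first reaches $t$. Either way $t\le|A|\le2t$. At least $t$ vertices lie outside $A\cup S$, and none has a neighbor in $A$, a contradiction.
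\end{proof}

\begin{lemma}\label{lem:trees}
Let $\beta>1$ be a constant, let $\beta\le b\le\sqrt n$, and let $m,L$ be positive integers with $mL=o(n)$. Then w.h.p. $G(n,b^2/n)$ contains $m$ vertex-disjoint rooted trees, each with exactly $L$ vertices and depth at most $h=\lceil\log n/\log b\rceil$.
\end{lemma}

\begin{proof}
Put $p=b^2/n$, $N=\lceil n/b\rceil$ and $\mu=Np\ge b$. First consider the complete $N$-ary tree of depth $h$, and keep each edge independently with probability $p$. Let $C$ be the component of the root and $Z$ its number of vertices at depth $h$. Then $\E Z=\mu^h\ge n\ge 2L$. At most $N^{2h-i}$ ordered pairs of root-to-leaf paths share exactly $i$ edges, and each such pair is kept with probability $p^{2h-i}$. Hence
\[
\E Z^2\le\sum_{i=0}^h\mu^{2h-i}\le\frac{(\E Z)^2}{1-1/\beta}.
\]
By Paley--Zygmund, $\Pr[|C|\ge L]\ge\gamma:=(1-1/\beta)/4$.

Now make $M=\lfloor(n-N)/L\rfloor$ successive attempts to grow a tree in $G(n,p)$. Call a vertex \emph{fresh} if no attempt has yet placed it in a tree. An attempt starts at a fresh root and processes the vertices of depth less than $h$ in breadth-first order. To process $v$, choose $N$ fresh vertices, reveal which of them are adjacent to $v$, and attach these as children one at a time. The attempt stops and succeeds as soon as its tree has $L$ vertices. It fails if it runs out of vertices to process before then.

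Each attempt uses at most $L$ vertices, so $N$ fresh vertices are always available. No pair is revealed twice, since a processed vertex is not fresh and is never processed again. Thus, given any history, an attempt is distributed as a breadth-first search of $C$ stopped at $L$ vertices. The number of successes is therefore binomial, with $M$ trials and success probability at least $\gamma$. Since $n-N=\Omega(n)$ and $mL=o(n)$, we have $M/m\to\infty$. By Chebyshev's inequality, w.h.p. there are at least $\gamma M/2\ge m$ successes.
\end{proof}

It remains to join the trees and prune them.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $t=\lfloor k\log d/(800\log n)\rfloor$. If $t=0$, the claimed bound is less than $1$, and it holds because w.h.p. $G$ has an edge. Otherwise $t\ge k\log d/(1600\log n)$, and it suffices to show that w.h.p. $t_k(G)\ge t$. Put
\[
b=d^{1/3},\qquad L=\left\lceil(n/t)^{2/3}\right\rceil,\qquad q=\frac{6}{tL^2},\qquad j=\left\lfloor\frac{b^3-b^2}{nq}\right\rfloor.
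\]
As $t\le k=o(n)$, we have $tL=o(n)$ and $nq=o(1)$. As $b\ge(1+\delta)^{1/3}$, it follows that $j\to\infty$.

Take independent random graphs $G_0\sim G(n,b^2/n)$ and $G_1,\dots,G_j\sim G(n,q)$ on the same vertices. Their union is a binomial random graph with edge probability at most $b^2/n+jq\le d/n$, so we may regard it as a subgraph of $G$. By Lemma~\ref{lem:trees}, w.h.p. $G_0$ contains $4t$ disjoint rooted trees with $L$ vertices each and depth at most
\[
h=\left\lceil\frac{3\log n}{\log d}\right\rceil\le\frac{4\log n}{\log d}.
\]
Condition on such a $G_0$ and fix the trees.

For $1\le i\le j$, let $E_i$ be the set of edges of $G_i$ that join two different trees. Call $i$ \emph{good} if
\begin{enumerate}[label=(\alph*),noitemsep]
\item $|E_i|\le96t$, and
\item any two disjoint families of $t$ trees are joined by an edge of $E_i$.
\end{enumerate}
Since $\E|E_i|\le q(4tL)^2/2=48t$, Markov's inequality shows that (a) fails with probability at most $1/2$. There are at most $3^{4t}$ pairs of families, so (b) fails with probability at most
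\[
3^{4t}(1-q)^{t^2L^2}\le\left(81e^{-6}\right)^t<\frac14.
\]
The sets $E_i$ are independent, so some $i$ is good with probability at least $1-(3/4)^j=1-o(1)$.

Fix a good $i$. Let $H\subseteq G$ consist of the $4t$ roots, the edges of $E_i$, and the tree path from each end of such an edge to its root. By (a),
\[
|V(H)|\le4t+2\cdot96t\cdot h\le200th\le\frac{800t\log n}{\log d}\le k.
\]
Each tree meets $H$ in a subtree containing its root. Contracting these subtrees gives a graph $F$ on $4t$ vertices, which by (b) satisfies the hypothesis of Lemma~\ref{lem:joined}. Therefore $t_k(G)\ge\tw(H)\ge\tw(F)\ge t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Diestel}
R.~Diestel. \emph{Graph Theory}. Third edition, Springer, 2005.

\bibitem{DEK}
T.~A. Do, J.~Erde and M.~Kang. A note on the width of sparse random graphs. arXiv:2202.06087.

\bibitem{DKLR}
J.~Dreier, P.~Kuinke, B.~Le Xuan and P.~Rossmanith. Local structure theorems for Erd\H{o}s--R\'enyi graphs and their algorithmic application. arXiv:1709.09152.

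\bibitem{EKK}
J.~Erde, M.~Kang and M.~Krivelevich. Large complete minors in random subgraphs. arXiv:2004.02626.

\bibitem{FK}
A.~Frieze and M.~Krivelevich. On the non-planarity of a random subgraph. \emph{Combinatorics, Probability and Computing} 22, 2013.

\bibitem{Karp}
R.~M. Karp. The transitive closure of a random digraph. \emph{Random Structures \& Algorithms} 1:73--93, 1990.

\bibitem{Kloks}
T.~Kloks. \emph{Treewidth: Computations and Approximations}. Lecture Notes in Computer Science 842, Springer, 1994.

\bibitem{K18}
M.~Krivelevich. Finding and using expanders in locally sparse graphs. \emph{SIAM Journal on Discrete Mathematics} 32, 2018. arXiv:1704.00465.

\bibitem{K19}
M.~Krivelevich. Expanders -- how to find them, and what to find in them. In \emph{Surveys in Combinatorics 2019}. arXiv:1812.11562.

\bibitem{KN}
M.~Krivelevich and R.~Nenadov. Minors in small-set expanders. arXiv:2503.06826.

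\bibitem{LLO}
C.~Lee, J.~Lee and S.~Oum. Rank-width of random graphs. \emph{Journal of Graph Theory} 70, 2012. arXiv:1001.0461.

\bibitem{LM}
M.~J. Luczak and C.~McDiarmid. Bisecting sparse random graphs. \emph{Random Structures \& Algorithms} 18:31--38, 2001.

\bibitem{MR}
H.~Mehta and D.~Reichman. Local treewidth of random and noisy graphs with applications to stopping contagion in networks. In \emph{APPROX/RANDOM 2022}, LIPIcs 245, 7:1--7:17. Theorem numbers refer to arXiv:2204.07827.

\bibitem{RS}
N.~Robertson and P.~D. Seymour. Graph minors. II. Algorithmic aspects of tree-width. \emph{Journal of Algorithms} 7:309--322, 1986.

\end{thebibliography}

\end{document}
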